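\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{A short proof of the regularity of invariant probabilities\\ for Markov chains depending on a parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Truquet on the higher-order differentiability of the invariant probability of a family of Markov kernels, when each differentiation of the kernel costs one step in a scale of weighted total variation norms.
The proof consists in differentiating a series term by term. The derivative of order $\ell$ of the $n$th iterate is a sum of $(n+1)^{\ell}$ products, each of which is $O(\rho^n)$, with $\rho<1$, on measures of mass zero.
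This estimate gives the theorem under its original assumptions and with no additional loss in the norms. It also shows that the derivatives of the $n$-step distributions converge geometrically to those of the invariant probability.
\end{abstract}

\section{Introduction}

Let $\{P_u:u\in[0,1]\}$ be a family of Markov kernels with invariant probabilities $\mu_u$. The smoothness of $u\mapsto\mu_u$ is a classical question in sensitivity analysis. It also arises for locally stationary time series in the sense of \citet{Dahlhaus}, where $u$ is a rescaled time and the number of derivatives governs the bias of kernel estimators.

When $u\mapsto P_u$ is smooth for the operator norm of a single weighted space, the question is settled in \citet{HH} and in Section 2 of \citet{RG}. This hypothesis excludes some basic models. For the autoregression $X_t=uX_{t-1}+\varepsilon_t$ and the weight $1+|x|$, \citet{FHL} show that the kernel is not even continuous in operator norm. Moreover, each differentiation of its transition density brings in a factor $x$, and so requires one more moment. Theorem 1 of \citet{Truquet} covers such situations. It uses weights $V_0\leq\cdots\leq V_k$, assumes regularity of $u\mapsto\mu P_u$ only for each fixed measure $\mu$, and yields a continuous derivative of order $\ell$ for $u\mapsto\mu_u$ in the norm with weight $V_{k-\ell}$.

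Writing $T_u\mu=\mu P_u$, the original proof starts from the resolvent identity. It establishes in turn the continuity and the differentiability of $(I-T_u)^{-1}$, then those of $\mu_u$. Its longest part is an induction, in which the formula for the derivative of order $\ell$ is differentiated factor by factor and then rearranged. Related results on scales of spaces also rest on the inversion of $I-T_u$. \citet[Section 8]{GL} and \citet[Appendix A]{HP} expand or differentiate the resolvent, under hypotheses stated in operator norms. \citet{Sedro} combines graded Taylor expansions with an induction on the order, and \citet{GS} give a lighter argument for the first two orders.

In this paper, we differentiate before passing to the limit in time. For a probability measure $\nu$ which integrates $V_k$, we have
$$\mu_u=\nu+\sum_{n\geq 0}T_u^n(T_u\nu-\nu).$$
If the $n$th term is differentiated $\ell$ times, at most $\ell$ of its factors are affected, and the others still contract. The number of products created is polynomial in $n$, so the differentiated series converges. This proves the existence and the continuity of all the derivatives at once, and the same estimate applies to $(I-T_u)^{-1}$. No resolvent identity or Taylor remainder is needed, and the derivatives of $\mu_u$ are not constructed from one another. Their recursive formula is read off at the end from $\mu_u=T_u\mu_u$.

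The idea of differentiating iterates is not new. The product rule for $n$-step kernels is a basic tool of measure-valued differentiation, see \citet{HV}. The long-time behavior of derivatives with respect to a parameter is studied by \citet{PV} for diffusions and by \citet{TD} for optimal filters, and the fibre contraction method of \citet{HPugh} has the same spirit. Our contribution is to observe that, in the setting of \citet{Truquet}, a direct count of the products is enough and gives exactly the required norms.

Section 2 contains the theorem and its complete proof. Section 3 records a rate of convergence which comes with the argument.

\section{Smoothness of the invariant probability with respect to the parameter}

The kernels $P_u$ are defined on a topological space $G$ with its Borel $\sigma$-field. Fix an integer $k\geq 1$ and finite measurable functions $1\leq V_0\leq\cdots\leq V_k$ on $G$. Let $F_j$ be the Banach space of signed measures $\mu$ such that $\Vert\mu\Vert_j=\int V_j\,d|\mu|<\infty$, and let $F_{0,j}$ be the closed subspace defined by $\mu(G)=0$. The inclusions $F_k\subset\cdots\subset F_0$ are continuous, so a derivative computed in one of these spaces is also the derivative in the larger ones. We write $\Vert\cdot\Vert_{j,i}$ for the norm of an operator from $F_j$ to $F_i$, and $\Vert\cdot\Vert_{0,j,i}$ for the norm of its restriction to $F_{0,j}$. Set $T_u^{(0)}\mu=T_u\mu=\mu P_u$. Derivatives at $0$ and $1$ are one-sided.

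\begin{description}
\item[A1] For $0\leq j\leq k$, the operators $T_u$ map $F_j$ into itself, $\sup_u\Vert T_u\Vert_{j,j}<\infty$, and $u\mapsto T_u\mu$ is continuous in $F_j$ for every $\mu\in F_j$. In addition, $\sup_u\Vert T_u^{m_j}\Vert_{0,j,j}\leq\kappa_j$ for some integer $m_j\geq 1$ and some $\kappa_j\in(0,1)$.

\item[A2] There are linear operators $T_u^{(s)}:F_s\to F_0$, $1\leq s\leq k$, with the following properties for $0\leq j\leq k-s$. They map $F_{j+s}$ into $F_j$, and $\sup_u\Vert T_u^{(s)}\Vert_{j+s,j}<\infty$. For every $\mu\in F_{j+s}$, the map $u\mapsto T_u^{(s-1)}\mu$ is of class $\mathcal{C}^1$ in $F_j$, with derivative $T_u^{(s)}\mu$.
\end{description}

\begin{theo}[\citealp{Truquet}, Theorem 1]\label{main}
Under {\bf A1--A2}, the following assertions hold.
\begin{enumerate}
\item Let $0\leq\ell\leq k$.
\begin{itemize}
\item For every $u$, $I-T_u$ is an isomorphism of $F_{0,\ell}$, with inverse $R_u=\sum_{n\geq 0}T_u^n$.
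\item $\sup_u\Vert R_u\Vert_{0,\ell,\ell}<\infty$.
\item If $\mu\in F_{0,\ell}$, then $u\mapsto R_u\mu$ is continuous in $F_{\ell}$.
\item If $\ell<k$ and $\mu\in F_{0,\ell+1}$, then $u\mapsto R_u\mu$ is differentiable in $F_{\ell}$, with derivative $R_uT_u^{(1)}R_u\mu$.
\end{itemize}
\item Each $P_u$ has exactly one invariant probability measure $\mu_u$, and $\mu_u\in F_k$.
\item The map $f=f^{(0)}:u\mapsto\mu_u$ is continuous in $F_k$. For $1\leq\ell\leq k$, the map $f^{(\ell-1)}$ is differentiable in $F_{k-\ell}$, its derivative $f^{(\ell)}$ is continuous from $[0,1]$ to $F_{0,k-\ell}$, and
\begin{equation}\label{recursion}
f^{(\ell)}(u)=\sum_{s=1}^{\ell}\binom{\ell}{s}R_uT_u^{(s)}f^{(\ell-s)}(u).
\end{equation}
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item In the arXiv text of \citet{Truquet}, the restriction to measures of mass zero is omitted by misprint in the contraction of {\bf A1} and in the second and fourth items of point 1. It cannot be dropped, since $\Vert T_u^n\delta_x\Vert_j\geq 1$ for all $n$ and every measure in the range of $I-T_u$ has mass zero. The form given above is the one used in the original proof and in Corollary 1 of that paper.

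\item Apart from the chain rule, we use two facts of calculus for maps with values in a Banach space \citep[Chapter VIII]{Dieudonne}. A map on a cube is of class $\mathcal{C}^{\ell}$ if its partial derivatives of order at most $\ell$ exist and are continuous. A series of $\mathcal{C}^{\ell}$ maps on $[0,1]$ has a $\mathcal{C}^{\ell}$ sum, which can be differentiated term by term, if the series of derivatives of orders $0,\ldots,\ell$ converge uniformly. Both follow from the mean value inequality along the coordinate directions, so they remain valid up to the boundary.
\end{enumerate}

We begin with three immediate consequences of the assumptions.
\begin{description}
\item[(a)] With $\rho=\max_j\kappa_j^{1/m_j}<1$, there is a constant $C\geq 1$ such that, for all $u$, all $n\geq 0$ and all admissible $j$ and $s$,
$$\Vert T_u^n\Vert_{0,j,j}\leq C\rho^n,\qquad \Vert T_u^{(s)}\Vert_{j+s,j}\leq C\rho.$$
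The first bound follows from the Euclidean division of $n$ by $m_j$, and the second by enlarging $C$.

\item[(b)] The mass is a continuous linear form on each $F_j$, so the derivatives of a map of constant mass have mass zero. In particular, since $T_u$ preserves the mass, $T_u^{(s)}\mu$ has mass zero for $s\geq 1$ and $\mu\in F_s$.

\item[(c)] For $s\geq 0$, the map $(u,\mu)\mapsto T_u^{(s)}\mu$ is continuous from $[0,1]\times F_{j+s}$ to $F_j$, because it is continuous in $u$ and uniformly Lipschitz in $\mu$.
\end{description}
For $0\leq j\leq k$, let $\mathcal{S}_j$ be the vector space of maps $g:[0,1]\to F_j$ which are of class $\mathcal{C}^{\ell}$ in $F_{j-\ell}$ for every $\ell=0,\ldots,j$. It contains the constant maps.

\begin{prop}\label{key}
Let $g\in\mathcal{S}_j$ and set $g_n(u)=T_u^ng(u)$ for $n\geq 0$. Then $g_n\in\mathcal{S}_j$ and, for $0\leq\ell\leq j$,
\begin{equation}\label{leibniz}
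g_n^{(\ell)}(u)=\sum_{a_0+\cdots+a_n=\ell}\frac{\ell!}{a_0!\cdots a_n!}\,T_u^{(a_n)}\cdots T_u^{(a_1)}g^{(a_0)}(u).
\end{equation}
If $g(u)$ has mass zero for every $u$, then
\begin{equation}\label{bound}
\Vert g_n^{(\ell)}(u)\Vert_{j-\ell}\leq C^{2\ell+1}(n+1)^{\ell}\rho^n\max_{0\leq i\leq\ell}\Vert g^{(i)}(u)\Vert_{j-i},
\end{equation}
and $\sum_{n\geq 0}g_n$ belongs to $\mathcal{S}_j$.
\end{prop}

\paragraph{Proof of Proposition \ref{key}}
\begin{enumerate}
\item We give each factor its own parameter. For a multi-index $a=(a_0,\ldots,a_n)$ with $|a|=a_0+\cdots+a_n\leq j$, set
$$\Phi_a(u_0,\ldots,u_n)=T_{u_n}^{(a_n)}\cdots T_{u_1}^{(a_1)}g^{(a_0)}(u_0).$$
By {\bf (c)}, this map is continuous from $[0,1]^{n+1}$ to $F_{j-|a|}$. If $|a|<j$, its partial derivative in $u_i$ exists in $F_{j-|a|-1}$ and is obtained by raising $a_i$ by one. Indeed, only one factor depends on $u_i$. For $i\geq 1$, this factor acts on a fixed element of $F_{j-(a_0+\cdots+a_{i-1})}$, and {\bf A2} gives the derivative in $F_{j-(a_0+\cdots+a_i)-1}$. For $i=0$, the same holds because $g\in\mathcal{S}_j$. The factors on the left then form a fixed bounded operator from this space to $F_{j-|a|-1}$.

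Thus $\Phi_0$ is of class $\mathcal{C}^{\ell}$ in $F_{j-\ell}$, with $\partial^a\Phi_0=\Phi_a$ for $|a|\leq\ell$. Since $g_n(u)=\Phi_0(u,\ldots,u)$, the chain rule gives $g_n\in\mathcal{S}_j$ and
$$g_n^{(\ell)}(u)=(\partial_0+\cdots+\partial_n)^{\ell}\Phi_0(u,\ldots,u),$$
which is (\ref{leibniz}).

\item Suppose that $g$ has mass zero and consider one product in (\ref{leibniz}). At most $\ell$ of its $n$ operators are of the form $T_u^{(s)}$ with $s\geq 1$, and each of these has norm at most $C\rho$. The others form at most $\ell+1$ blocks $T_u^p$. By {\bf (b)}, each block acts on a measure of mass zero, so it contributes at most $C\rho^p$ by {\bf (a)}. The product therefore has norm at most $C^{2\ell+1}\rho^n\Vert g^{(a_0)}(u)\Vert_{j-a_0}$ in $F_{j-\ell}$. The coefficients in (\ref{leibniz}) add up to $(n+1)^{\ell}$, whence (\ref{bound}).

The maximum in (\ref{bound}) is bounded on $[0,1]$ by continuity, and $\sum_n(n+1)^{\ell}\rho^n<\infty$. Hence $\sum_ng_n$ and its termwise derivatives up to order $\ell$ converge uniformly in $F_{j-\ell}$, for each $\ell\leq j$. The sum is then in $\mathcal{S}_j$. $\square$
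\end{enumerate}

\paragraph{Proof of Theorem \ref{main}}
\begin{enumerate}
\item By {\bf (a)}, the series $R_u$ converges in operator norm on $F_{0,\ell}$, its norm is at most $C/(1-\rho)$, and it inverts $I-T_u$ by telescoping. For $\mu\in F_{0,j}$, Proposition \ref{key} with $g\equiv\mu$ shows that $y:u\mapsto R_u\mu$ is in $\mathcal{S}_j$. Taking $j=\ell$ gives the continuity, and taking $j=\ell+1$ gives the differentiability. In the latter case, we differentiate $y(u)=\mu+T_uy(u)$, using (\ref{leibniz}) with $n=1$, and get $(I-T_u)y'(u)=T_u^{(1)}y(u)$. As $y'(u)\in F_{0,\ell}$, it equals $R_uT_u^{(1)}R_u\mu$.

\item Let $\nu$ be a Dirac mass. The map $g(u)=T_u\nu-\nu$ is in $\mathcal{S}_k$ and has mass zero. By Proposition \ref{key},
$$f(u):=\nu+\sum_{n\geq 0}T_u^ng(u)=\lim_{n\to\infty}T_u^n\nu$$
defines an element of $\mathcal{S}_k$. The limit holds in $F_k$, so $f(u)$ is a probability measure and $T_uf(u)=f(u)$. For $x\in G$, applying {\bf (a)} to $\delta_x-f(u)\in F_{0,k}$ shows that $P_u^n(x,A)\to f(u)(A)$ for every Borel set $A$. If $\pi$ is any invariant probability, dominated convergence gives $\pi(A)=\int P_u^n(x,A)\pi(dx)\to f(u)(A)$. Hence $\pi=f(u)$.

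\item The regularity assertions say that $f\in\mathcal{S}_k$, which was just proved, and that the derivatives of $f$ have mass zero, which follows from {\bf (b)}. Applying (\ref{leibniz}) with $n=1$ to $f(u)=T_uf(u)$ gives
$$(I-T_u)f^{(\ell)}(u)=\sum_{s=1}^{\ell}\binom{\ell}{s}T_u^{(s)}f^{(\ell-s)}(u).$$
The measure $f^{(\ell)}(u)$ and all the terms on the right lie in $F_{0,k-\ell}$. We apply $R_u$ and obtain (\ref{recursion}). $\square$
\end{enumerate}

\section{Convergence of the derivatives of the iterated kernels}

The bound (\ref{bound}) also measures how well the sensitivities of the stationary chain are approximated by those of a chain run for a finite time.

\begin{cor}\label{rate}
Under {\bf A1--A2}, there is a constant $K$ such that, for every probability measure $\nu\in F_k$, every $n\geq 0$ and $0\leq\ell\leq k$,
$$\sup_{u\in[0,1]}\left\Vert\frac{d^{\ell}}{du^{\ell}}\left(\nu P_u^n\right)-f^{(\ell)}(u)\right\Vert_{k-\ell}\leq K\Vert\nu\Vert_k(n+1)^{\ell}\rho^n.$$
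\end{cor}

\paragraph{Note.} The polynomial factor cannot be removed. Take $G=\{0,1\}$, $V_j\equiv 1$ and $P_u(x,\cdot)=\frac{u}{2}\delta_x+(1-\frac{u}{2})\pi$, with $\pi$ uniform. Then $\mu_u=\pi$, one can take $\rho=1/2$, and $\delta_0P_u^n-\pi=(u/2)^n(\delta_0-\pi)$. At $u=1$, the derivative of order $\ell$ has norm $n(n-1)\cdots(n-\ell+1)\rho^n$.

\paragraph{Proof of Corollary \ref{rate}}
Apply (\ref{bound}) with $j=k$ and $g(u)=\nu-f(u)$, for which $g_n(u)=\nu P_u^n-f(u)$. Set $M=\max_{i\leq k}\sup_u\Vert f^{(i)}(u)\Vert_{k-i}$. Since $\Vert\nu\Vert_k\geq 1$, the maximum in (\ref{bound}) is at most $(1+M)\Vert\nu\Vert_k$, and $K=C^{2k+1}(1+M)$ is suitable. $\square$

\end{document}
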